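\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,times}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\LL}{\EuScript L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\Rightarrow}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\into}{\rightarrowtail}
\newcommand{\str}{\mathsf{str}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
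\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Generic powers and elementary equivalences]{Generic powers and the preservation of elementary equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beke and Rosick\'y proved that a functor sending $\lambda$-directed colimits of monomorphisms to colimits preserves $\lambda$-equivalence, provided its target is axiomatized by a suitable universal theory. We extend this to a class of targets that includes every $\lambda$-mono-accessible category with products. Among complete, well-powered categories with $\lambda$-directed colimits, we characterize those for which the theorem holds with parameters. We also find the exact range of cardinals in which it holds for locally presentable and for accessible targets. In particular, an accessible functor can fail to preserve $\lambda$-equivalence for a proper class of $\lambda$.
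\end{abstract}
\maketitle

\section*{Introduction}
A construction that commutes with directed unions looks at its input one small piece at a time. It ought to be unable to distinguish two inputs whose small pieces can be matched back and forth. For operations on structures and $\LL_{\infty\lambda}$-equivalence, this principle was made precise by Feferman~\cite{F}, Eklof~\cite{E2,E1} and Hodges~\cite{H}.

Beke and Rosick\'y~\cite{BR} gave it a categorical form. They defined $\lambda$-equivalence $\sim_\lambda$ and $\lambda$-embeddings by means of spans of monomorphisms. They then considered functors $F:\cA\ra\B$, with $\lambda$-mono-generated domain, that send $\lambda$-directed colimits of monos to colimits. Such a functor preserves both notions if it preserves monos. Their main theorem (\cite{BR}~2.18, and 3.10 for embeddings) drops that assumption, at the price of bringing a language back: $\B$ has to be the category of models of a basic universal theory whose arities, quantifier strings and conjunctions have size less than $\lambda$. Let us call a target $\B$ \textsl{$\lambda$-admissible} if the conclusion holds for all such $F$.

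One would like every $\lambda$-mono-generated category to be $\lambda$-admissible. Failing that, one would like every accessible functor to preserve $\sim_\lambda$ for all large $\lambda$. Both statements turn out to be false, and the purpose of this paper is to locate the boundary. Our results, proved in ZFC, are as follows; see Thm.~\ref{products}, Thm.~\ref{complete}, Cor.~\ref{lp} and Thm.~\ref{range}.
\begin{itemize}
\item A $\lambda$-mono-generated category with products and $\lambda$-directed colimits of monos is $\lambda$-admissible. So are suitable full subcategories of it, among them all the targets of the main theorem of \cite{BR}. Neither underlying sets nor image factorizations are needed.
\item Let $\K$ be complete and well-powered, with $\lambda$-directed colimits. Then $\K$ and all its coslices are $\lambda$-admissible if and only if the colimit cocone of every $\lambda$-directed diagram of split monos in $\K$ consists of monos.
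\item All locally $\mu$-presentable categories are $\lambda$-admissible if and only if $\mu\leq\lambda$ or $(\lambda,\mu)=(\omega,\omega_1)$.
\item Let $\mu\leq\lambda$, and let $\theta=\theta^{<\mu}$ be infinite. Consider the $\mu$-accessible categories that have, up to isomorphism, at most $\theta$ morphisms between $\mu$-presentable objects. All $\mu$-accessible functors between these categories preserve $\sim_\lambda$ if and only if $\theta<\lambda$ and $\mu\triangleleft\lambda$. The same is true of $\lambda$-embeddings.
\end{itemize}
For given $\mu$ and $\theta$, one functor witnesses all the failures in the last statement. It is fully faithful, it preserves directed colimits, and its domain and target are $\lambda$-accessible and $\lambda$-mono-accessible for every $\lambda\geq\mu$. The `if' part of the last statement and the case $\mu\leq\lambda$ of the third can also be assembled from \cite{BR}~2.18 and 2.22. To our knowledge, the rest is new. For an individual target without products, we do not have a necessary and sufficient condition.

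The argument of \cite{BR} rests on the fact that elements identified in a directed colimit are already identified at some stage. We do not use this. Instead we treat all the spans between $X$ and $Y$ at once, and obtain a single morphism from $F(X)$ to a directed colimit of powers of $F(Y)$. That colimit is taken along split monos, however badly $F$ treats monos. The construction is a relative of Boolean powers, cf.\ Mansfield~\cite{M}. It is suggested by the fact that $\LL_{\infty\omega}$-equivalent structures become isomorphic in a generic extension, cf.\ Barwise~\cite{B}. The counterexamples use two classical devices: inverse systems with empty limit, after Higman and Stone~\cite{HS}, and Luzin's almost disjoint family~\cite{L}. Hiding an obstruction in two-element fibers is a familiar technique in infinitary model theory; see Hart and Shelah~\cite{HaS}.

\section{Spans and generic powers}  \label{spans}
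Categories are locally small, and $\lambda$, $\mu$ are infinite regular cardinals. References to \cite{BR} follow the numbering of its arXiv version. The first two definitions are taken from there.

\begin{defn}
An object $G$ is \textsl{$\lambda$-generated} if $\hom(G,-)$ preserves all existing colimits of $\lambda$-directed diagrams of monos. A category is \textsl{$\lambda$-mono-generated} if each object is the colimit of such a diagram of $\lambda$-generated objects. It is \textsl{$\lambda$-mono-accessible} if, moreover, all $\lambda$-directed diagrams of monos have colimits, and a set of $\lambda$-generated objects suffices.
\end{defn}

In a $\lambda$-mono-generated category, the $\lambda$-generated objects separate parallel morphisms, and the colimit cocone of a $\lambda$-directed diagram of monos consists of monos (\cite{BR}~1.2). We use these two facts without comment.

\begin{defn}
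A \textsl{span} $s=(u,v)$ between $X$ and $Y$ is a pair of monos $u:U\into X$, $v:U\into Y$. It \textsl{covers} the morphisms into $X$ that factor through $u$, and the morphisms into $Y$ that factor through $v$. We write $(u,v)\leq(u',v')$ if $u=u'w$ and $v=v'w$ for some $w$.

A non-empty set $\cS$ of spans is \textsl{$\lambda$-dense} if, given $s\in\cS$ and a mono $g$ from a $\lambda$-generated object into $X$ or $Y$, some $s'\geq s$ in $\cS$ covers $g$. If there is such a set, $X$ and $Y$ are \textsl{$\lambda$-equivalent}, written $X\sim_\lambda Y$. A morphism $f:X\ra Y$ is a \textsl{$\lambda$-embedding} if $\cS$ can be chosen so that for each mono $g:G\into X$ with $\lambda$-generated $G$, there are $(u,v)\in\cS$ and $t$ with $ut=g$ and $vt=fg$.
\end{defn}

For structures in a $\lambda$-ary signature, these are $\LL_{\infty\lambda}$-equivalence and $\LL_{\infty\lambda}$-elementary embeddings~\cite{BR}.

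\begin{defn}
A functor $F$ is \textsl{$\lambda$-local} if it sends the colimit cocones of $\lambda$-directed diagrams of monos to colimit cocones. A category $\B$ is \textsl{$\lambda$-admissible} if every $\lambda$-local functor from a $\lambda$-mono-generated category to $\B$ preserves $\lambda$-equivalence and $\lambda$-embeddings. We say that $F$ \textsl{breaks} a $\lambda$-embedding $X\ra Y$ if $F(X)\not\sim_\lambda F(Y)$.
\end{defn}

A functor that breaks a $\lambda$-embedding preserves neither $\lambda$-embeddings nor $\lambda$-equivalence. All our counterexamples will be of this kind.

Let $\cS$ be a $\lambda$-dense set of spans between objects $X$, $Y$ of a $\lambda$-mono-generated category $\cA$. Present $X$ and $Y$ as $\lambda$-directed colimits of monos between $\lambda$-generated objects, with cocones
\[ x_i:X_i\into X\quad(i\in I),\qquad y_j:Y_j\into Y\quad(j\in J). \]
Let $s=(u,v)\in\cS$. If $x_i=ut$, put $s_i=vt:X_i\ra Y$. If $y_j=vt'$, put $s^j=ut':Y_j\ra X$. These morphisms do not change when $s$ is enlarged. Define
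\begin{align*}
S_i&=\{\,s_i\;|\;s\in\cS\text{ covers }x_i\,\},\\
T_j&=\{\,s^j\;|\;s\in\cS\text{ covers }y_j\,\},\\
T_j(a)&=\{\,s^j\;|\;s\in\cS\text{ covers }x_i\text{ and }y_j,\text{ and }s_i=a\,\}\qquad(a\in S_i).
\end{align*}

\begin{lemma}  \label{systems}
$(i)$ These sets are non-empty, and for $i\leq i'$, $j\leq j'$ the restriction maps $S_{i'}\ra S_i$, $T_{j'}\ra T_j$ and $T_{j'}(a)\ra T_j(a)$ are onto.
$(ii)$ For $i\leq i'$ and $a\in S_i$, the set $T_j(a)$ is the union of the $T_j(a')$ over the $a'\in S_{i'}$ that restrict to $a$.
$(iii)$ Let $s$ cover $x_i$ and $y_j$. If $s_i=y_je$, then $s^je=x_i$. Symmetrically, if $s^j=x_ie$, then $s_ie=y_j$.
\end{lemma}

\begin{proof}
Any span in $\cS$ can be enlarged to cover a given $x_{i'}$ and a given $y_{j'}$. This gives $(i)$ and $(ii)$. For $(iii)$, write $x_i=ut$ and $y_j=vt'$. Then $vt=s_i=vt'e$, so $t=t'e$, and $s^je=ut'e=x_i$.
\end{proof}

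Let now $\K$ be a category with products and $\lambda$-directed colimits of split monos, and let $F:\cA\ra\K$ be $\lambda$-local. Put $P=F(X)$ and $Q=F(Y)$. A surjection of sets has a section, so the maps $Q^{S_i}\ra Q^{S_{i'}}$ and $P^{T_j}\ra P^{T_{j'}}$ induced by restriction are split monos. We denote product projections by $\pi_a$.

\begin{defn}  \label{generic}
The \textsl{generic powers} associated with $\cS$ are
\[ \hQ=\colim_{i\in I}Q^{S_i},\qquad \hP=\colim_{j\in J}P^{T_j}, \]
with colimit cocones $c_i$ and $d_j$. The morphisms $(Fa)_{a\in S_i}:F(X_i)\ra Q^{S_i}$ are natural in $i$, and $P=\colim F(X_i)$. Hence there is a unique $\phi:P\ra\hQ$, and likewise a unique $\psi:Q\ra\hP$, with
\[ \phi\circ Fx_i=c_i\circ(Fa)_{a\in S_i},\qquad \psi\circ Fy_j=d_j\circ(Fb)_{b\in T_j}. \]
\end{defn}

\section{Categories with products}  \label{prod}
In this section, $\K$ is a $\lambda$-mono-generated category with products and $\lambda$-directed colimits of monos. We keep the notation of Section~\ref{spans}. Note that the $c_i$ and $d_j$ are mono.

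\begin{defn}
Let $s\in\cS$ and $g:G\ra P$. Suppose that $\phi g=c_i\bar g$ for some $\bar g:G\ra Q^{S_i}$ and some $i$ such that $s$ covers $x_i$. Then we put
\[ s_*(g)=\pi_{s_i}\bar g:G\ra Q. \]
Otherwise $s_*(g)$ is undefined. For $h:G\ra Q$, we define $s^*(h):G\ra P$ in the same way, using $\psi$.
\end{defn}

\begin{lemma}  \label{transport}
$(i)$ The value $s_*(g)$ does not depend on $i$ and $\bar g$.
$(ii)$ If $s_*(g)$ is defined, $s\leq t$ and $e:G'\ra G$, then $t_*(ge)=s_*(g)e$.
$(iii)$ If $\hom(G,-)$ preserves $\lambda$-directed colimits of split monos, then for every $s$ and $g:G\ra P$ there is $t\geq s$ such that $t_*(g)$ is defined.
The same statements hold for $s^*$.
\end{lemma}

\begin{proof}
$(i)$ Given two choices, take an index $i'$ above both, and $t\geq s$ covering $x_{i'}$. Since $c_{i'}$ is mono, both choices yield the same map $G\ra Q^{S_{i'}}$. Its component at $t_{i'}$ equals each of the two values. Part $(ii)$ is immediate. For $(iii)$, factor $\phi g$ through some $c_i$, and enlarge $s$ to cover $x_i$.
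\end{proof}

The essential point is that $s_*$ and $s^*$ are inverse to each other. A morphism $G\ra P$ need not lift to any $F(X_i)$, so this cannot be checked on $G$. We turn it into an equation between two morphisms \textsl{out of} $P$.

\begin{prop}  \label{inverse}
If $s_*(g)=h$ and $s^*(h)$ is defined, then $s^*(h)=g$. Symmetrically, if $s^*(h)=g$ and $s_*(g)$ is defined, then $s_*(g)=h$.
\end{prop}

\begin{proof}
For $a\in S_i$, let $\hP_a=\colim_jP^{T_j(a)}$, with cocone $d^a_j$. By Lemma~\ref{systems}$(i)$ this is a colimit of split monos, so the $d^a_j$ are mono. If $a'\in S_{i'}$ restricts to $a$, the inclusions $T_j(a')\subseteq T_j(a)\subseteq T_j$ induce projections $\hP\ra\hP_a\ra\hP_{a'}$. Let $\psi_a:Q\ra\hP_a$ be $\psi$ followed by the projection. Let $\delta_a:P\ra\hP_a$ be the diagonal $P\ra P^{T_j(a)}$ followed by $d^a_j$; it does not depend on $j$. The projection $\hP_a\ra\hP_{a'}$ takes $\psi_a$ to $\psi_{a'}$ and $\delta_a$ to $\delta_{a'}$.

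These projections make the objects
\[ Z_i=\prod_{a\in S_i}\hP_a \]
into a diagram on $I$. We claim that its arrows are mono. It suffices to show, for $i\leq i'$ and $a\in S_i$, that the projections $\hP_a\ra\hP_{a'}$ are jointly mono, where $a'$ runs through the extensions of $a$ in $S_{i'}$. Two maps from a $\lambda$-generated object to $\hP_a$ lift to a common $P^{T_j(a)}$. Suppose they agree in each $\hP_{a'}$. As $d^{a'}_j$ is mono, the lifts have the same components at all $b\in T_j(a')$. By Lemma~\ref{systems}$(ii)$, the lifts are equal. This proves the claim. Thus $Z=\colim Z_i$ exists, and its cocone $z_i$ consists of monos.

The maps $\prod_a\psi_a:Q^{S_i}\ra Z_i$ induce $\Psi:\hQ\ra Z$. The map $\Delta=z_i\circ(\delta_a)_a:P\ra Z$ does not depend on $i$. We show that
\begin{equation}  \tag{$\dag$}
\Psi\phi=\Delta.
\end{equation}
It is enough to check this after composing with each $Fx_i$. For that, it is enough to prove $\psi_a\circ Fa=\delta_a\circ Fx_i$ for $a\in S_i$. Since $X_i$ is $\lambda$-generated, $a=y_je$ for some $j$ and $e$. By Lemma~\ref{systems}$(iii)$, $be=x_i$ for every $b\in T_j(a)$. Therefore
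\[ \psi_a\circ Fa=\psi_a\circ Fy_j\circ Fe=d^a_j\circ\big(F(be)\big)_{b\in T_j(a)}=\delta_a\circ Fx_i, \]
which gives $(\dag)$.

Suppose now that $\phi g=c_i\bar g$ and $h=\pi_a\bar g$, where $a=s_i$. Compose $(\dag)$ with $g$, cancel the mono $z_i$, and take the component at $a$. The result is $\psi_ah=\delta_ag$. Suppose also that $\psi h=d_j\bar h$, where $s$ covers $y_j$. Since $d^a_j$ is mono, $\pi_b\bar h=g$ for all $b\in T_j(a)$. As $s^j\in T_j(a)$, we obtain $s^*(h)=g$.
\end{proof}

Let $\cM$ be a class of monos of $\K$. As in \cite{AR1} and \cite{DR}, an object $G$ is \textsl{$\lambda$-generated with respect to $\cM$} if $\hom(G,-):\K\ra\Set$ preserves $\lambda$-directed colimits of $\cM$-morphisms. Here $\cM$ need not be part of a factorization system.

\begin{thm}  \label{products}
Let $\K$ be a $\lambda$-mono-generated category with products and $\lambda$-directed colimits of monos, and $\cM$ a class of monos containing the split monos. Let $\B\subseteq\K$ be a full subcategory. Assume that each object of $\B$ is the colimit in $\K$ of a $\lambda$-directed diagram of $\cM$-morphisms, whose objects lie in $\B$ and are $\lambda$-generated with respect to $\cM$.

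If $\cA$ is $\lambda$-mono-generated and $F:\cA\ra\B$ is $\lambda$-local as a functor to $\K$, then $F:\cA\ra\B$ preserves $\lambda$-equivalence and $\lambda$-embeddings.
\end{thm}

\begin{proof}
Let $\cS$ be $\lambda$-dense between $X$ and $Y$. Present $P$ and $Q$ as in the hypothesis, with cocones $p_k:P_k\into P$ and $q_l:Q_l\into Q$, and write $p_{kk'}:P_k\ra P_{k'}$ for the connecting maps. These are also colimits of monos in $\B$. So a map from a $\lambda$-generated object of $\B$ into $P$ factors through some $p_k$, and likewise for $Q$.

Say that $s\in\cS$ \textsl{matches} $g$ with $h$ if $s_*(g)=h$ and $s^*(h)=g$. Let $G$ be $\lambda$-generated with respect to $\cM$. By Prop.~\ref{inverse} and two applications of Lemma~\ref{transport}$(iii)$, any $s$ can be enlarged so as to match a given $G\ra P$ with some $G\ra Q$. The same holds with $P$ and $Q$ interchanged.

Let $\cT$ be the set of pairs $(p_k,h)$ matched by some $s\in\cS$. It is non-empty. Its members are spans: if $he=he'$, then
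\[ p_ke=s^*(he)=s^*(he')=p_ke', \]
so $e=e'$. To prove that $\cT$ is $\lambda$-dense in $\B$, let $s$ match $p_k$ with $h$.

For the ``back'' direction, let $k'\geq k$. Choose $t\geq s$ matching $p_{k'}$ with some $h'$. Then $h'p_{kk'}=t_*(p_k)=h$, so $(p_k,h)\leq(p_{k'},h')$.

For the ``forth'' direction, let $l$ be given. Choose $s'\geq s$ matching some $g:Q_l\ra P$ with $q_l$. Since $Q_l$ is $\lambda$-generated with respect to $\cM$, we have $g=p_{k'}e$ for some $k'\geq k$ and some $e$. Choose $t\geq s'$ matching $p_{k'}$ with some $h'$. Again $(p_k,h)\leq(p_{k'},h')$. Moreover $h'e=t_*(g)=q_l$, so the larger span covers $q_l$.

Finally, suppose that $\cS$ witnesses a $\lambda$-embedding $f:X\ra Y$. Then $fx_i\in S_i$ for each $i$. The projections $\pi_{fx_i}$ induce a map $r:\hQ\ra Q$ with $r\phi=Ff$. Given $k$, write $\phi p_k=c_i\bar g$ and choose $s$ with $s_i=fx_i$. Then
\[ s_*(p_k)=rc_i\bar g=Ff\circ p_k. \]
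Enlarging $s$, we find that $(p_k,Ff\circ p_k)\in\cT$. Hence $Ff$ is a $\lambda$-embedding.
\end{proof}

\begin{cor}  \label{monoacc}
Every $\lambda$-mono-generated category with products and $\lambda$-directed colimits of monos is $\lambda$-admissible.
\end{cor}

Indeed, take $\B=\K$, and let $\cM$ consist of all monos. \qed

This applies to the locally $\lambda$-generated categories of Gabriel and Ulmer~\cite{GU}. They are complete, being locally presentable (\cite{AR}~1.70), although they need not be locally $\lambda$-presentable.

\begin{cor}  \label{structures}
Let $\Sigma$ be a $\lambda$-ary signature, and $\str(\Sigma)$ the category of $\Sigma$-structures and homomorphisms. Let $\B$ be a full subcategory closed under substructures, and let $\cA$ be $\lambda$-mono-generated. A functor $\cA\ra\B$ that is $\lambda$-local as a functor to $\str(\Sigma)$ preserves $\lambda$-equivalence and $\lambda$-embeddings.
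\end{cor}

Indeed, $\K=\str(\Sigma)$ is locally $\lambda$-presentable, and its split monos are embeddings. Let $\cM$ be the class of embeddings. Each structure is the $\lambda$-directed union of its substructures on fewer than $\lambda$ generators, and these are $\lambda$-generated with respect to $\cM$. \qed

The targets allowed in \cite{BR}~2.18 and 3.10(b) are closed in $\str(\Sigma)$ under substructures and $\lambda$-directed colimits. So those two theorems are special cases of Cor.~\ref{structures}.

\begin{exam}
Let $R=k[t_1,t_2,\dots]$ for a field $k$. Let $\K$ be the category of $R$-modules in which no non-zero element is annihilated by all the $t_n$. It is closed under products, submodules and directed unions, and its monos are injective since $R\in\K$. By Cor.~\ref{monoacc}, it is $\omega$-admissible. The modules $R/(t_1,\dots,t_n)$ belong to $\K$, and their colimit in $\K$ is zero. Thus $0$ and $1$ are identified in the colimit but at no stage, and the argument of \cite{BR}~2.17 is not available.
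\end{exam}

\section{Complete categories}
When images exist, the target need not be mono-generated, and the one property of generic powers that remains in use turns out to be necessary. To state this we allow parameters, that is, we pass to the coslices $C\downarrow\K$. Recall that in a complete, well-powered category each morphism is a strong epi followed by a mono (\cite{Bo}~4.4.3).

\begin{thm}  \label{complete}
Let $\K$ be a complete, well-powered category with $\lambda$-directed colimits. The following are equivalent:
\begin{enumerate}
\item[(1)] $\K$ and all its coslices are $\lambda$-admissible
\item[(2)] the colimit cocone of every $\lambda$-directed diagram of split monos in $\K$ consists of monos.
\end{enumerate}
If \textup{(2)} fails, there are a $\lambda$-accessible category $\cA$, all of whose morphisms are mono, and a functor from $\cA$ to a coslice of $\K$ that preserves $\lambda$-directed colimits and breaks a $\lambda$-embedding.
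\end{thm}

\begin{proof}
The forgetful functor $C\downarrow\K\ra\K$ creates limits and $\lambda$-directed colimits, and so preserves and reflects monos. Hence the hypotheses and condition (2) pass to coslices.

(2)$\dra$(1): It suffices to treat $\K$. Use the notation of Section~\ref{spans}, and factor $Fx_i$ and $Fy_j$ into strong epis and monos:
\[ F(X_i)\xrightarrow{q_i}V_i\xrightarrow{m_i}P,\qquad F(Y_j)\xrightarrow{r_j}W_j\xrightarrow{n_j}Q. \]
The $V_i$ form a $\lambda$-directed diagram of monos. Its colimit is $P$, because the $q_i$ are epi and $P=\colim F(X_i)$. Similarly $Q=\colim W_j$. So it is enough to check density against the $m_i$ and $n_j$.

We have $\phi m_iq_i=c_i\circ(Fa)_a$, and $c_i$ is mono by (2). The diagonal fill-in shows that each $Fa$, $a\in S_i$, factors as $\bar aq_i$ for a unique $\bar a:V_i\ra Q$. Similarly $Fb=\bar br_j$ for $b\in T_j$. By uniqueness, the maps $\bar a$ are compatible with restriction.

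Let $s$ cover $x_i$ and $y_j$, and put $a=s_i$, $b=s^j$. Suppose $a=y_je$. Then $\bar aq_i=n_jr_jFe$, so there is $w:V_i\ra W_j$ with $wq_i=r_jFe$ and $n_jw=\bar a$. By Lemma~\ref{systems}$(iii)$, $\bar bwq_i=F(be)=m_iq_i$. Thus
\begin{equation}  \tag{$\ddag$}
n_jw=\bar a,\qquad \bar bw=m_i.
\end{equation}
In particular $w$ is mono, and so is $\bar a$. Every $a\in S_i$ arises in this way for suitable $j$ and $s$. Hence the pairs $(m_i,\bar a)$, for $i\in I$ and $a\in S_i$, are spans.

These spans have the ``back'' property by Lemma~\ref{systems}$(i)$. For ``forth'', let $a\in S_i$ and $j$ be given. Choose $s$ covering $y_j$, with $s_i=a$. Choose $i'\geq i$ such that $s^j$ factors through $x_{i'}$, enlarge $s$ to cover $x_{i'}$, and put $a'=s_{i'}$. Then $(m_i,\bar a)\leq(m_{i'},\bar a')$, and the mirror image of $(\ddag)$ shows that $n_j$ factors through $\bar a'$. So $P\sim_\lambda Q$. If $\cS$ witnesses a $\lambda$-embedding $f$, then $a=fx_i$ lies in $S_i$ and $\bar a=Ff\circ m_i$. So $Ff$ is a $\lambda$-embedding.

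(1)$\dra$(2), and the last assertion: Let $D:I\ra\K$ be a $\lambda$-directed diagram of split monos such that $D_0\ra\colim D$ is not mono for some $0\in I$. Passing to a cofinal subset, assume that $0$ is the least element of $I$. There is no greatest element, since otherwise $D_0\ra\colim D$ would split. Put $C=D_0$, and let $R_i$ be the set of retractions of $D_0\ra D_i$. The $R_i$ are non-empty. The restriction maps $R_{i'}\ra R_i$ are onto, since $D_i\ra D_{i'}$ splits.

Choose an infinite cardinal $\kappa=\kappa^{|I|}$ that is at least as large as all the $|R_i|$. Let $U_i$ be the set of functions from $\{j\in I\;|\;j\leq i\}$ to $\kappa$, and put $U'_i=U_i\times R_i$. These sets have cardinality $\kappa$. For $i<i'$, so do all fibers of the three projections
\[ U_{i'}\ra U_i,\qquad U'_{i'}\ra U'_i,\qquad U'_{i'}\ra U_i. \]

Let $\cC$ be the opposite of the category of non-empty sets of size at most $\kappa$ and surjections, and write $[U]$ for the object corresponding to $U$. Let $\cA$ be the free completion of $\cC$ under $\lambda$-directed colimits. It is $\lambda$-accessible. All its morphisms are mono, because this holds in $\cC$ and can be tested on maps out of objects of $\cC$. In particular, $\cA$ is $\lambda$-mono-generated. Put $X=\colim[U_i]$ and $Y=\colim[U'_i]$. The projections $U'_i\ra U_i$ induce $f:X\ra Y$.

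Each bijection $U'_i\ra U_i$ gives a span $X\leftarrow[U_i]\cong[U'_i]\ra Y$. By the count of fibers, it lifts to a bijection $U'_{i'}\ra U_{i'}$ for any $i'>i$. So these spans form a $\lambda$-dense set. The same count gives, for $i<i'$, a bijection $U'_{i'}\ra U_{i'}$ commuting with the projections to $U_i$. So $f$ is a $\lambda$-embedding.

Let $F:\cA\ra C\downarrow\K$ preserve $\lambda$-directed colimits and send $[U]$ to the diagonal $C\ra C^U$. The zero functions form a compatible family of elements of the $U_i$. Projecting to them shows that $C\ra F(X)$ is a split mono. On the other hand, consider the maps $D_i\ra C^{U'_i}$ whose component at $(u,r)$ is $r$. They are natural in $i$ and commute with the maps from $C$. So $C\ra F(Y)$ factors through $C\ra\colim D$, and is not mono.

If there were a span $F(X)\leftarrowtail V\into F(Y)$ under $C$, then $C\ra V$ would be mono, and hence so would $C\ra F(Y)$. There is therefore no such span, and $F$ breaks $f$.
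\end{proof}

Condition (2) holds for every $\lambda$ when directed colimits commute with finite limits. Thus Grothendieck toposes and Grothendieck abelian categories are $\lambda$-admissible for all $\lambda$, whatever their rank of presentability. In general the rank matters, with one exception.

\begin{cor}  \label{lp}
Every locally $\mu$-presentable category is $\lambda$-admissible if and only if $\mu\leq\lambda$ or $(\lambda,\mu)=(\omega,\omega_1)$.
\end{cor}

\begin{proof}
Locally $\mu$-presentable categories are complete, cocomplete and well-powered, and their coslices are locally $\mu$-presentable (\cite{AR}, Chapter~1). So the question is whether they all satisfy condition (2). If $\mu\leq\lambda$, they do: two maps from a $\mu$-presentable object to $D_i$ that agree in $\colim D$ already agree in some $D_{i'}$.

Let $(\lambda,\mu)=(\omega,\omega_1)$. Let $D:I\ra\K$ be a directed diagram of split monos, and $i\in I$. Then $\colim D$ is the $\omega_1$-directed colimit of the objects $D_L=\colim(D|L)$, for countable directed $L\subseteq I$ containing $i$. Each $L$ has a cofinal $\omega$-chain starting at $i$. Composing retractions along it shows that $D_i\ra D_L$ is a split mono. Two maps from an $\omega_1$-presentable object to $D_i$ that agree in $\colim D$ agree in some $D_L$, and so are equal.

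In all other cases $\mu>\nu$, where $\nu=\max\{\lambda,\omega_1\}$. For $\alpha<\nu$, let $H_\alpha$ be the set of finite subsets of $\nu$ having exactly one element greater than $\alpha$. For $\beta\leq\alpha$, define $H_\alpha\ra H_\beta$ by discarding all elements greater than $\beta$ except the least. This map is onto: a member of $H_\beta$ either belongs to $H_\alpha$, or does so after $\alpha+1$ is adjoined. The limit of this inverse system $H$ is empty. Indeed, a compatible family $(t_\alpha)$ would be an increasing $\nu$-chain of finite sets, hence eventually constant, whereas $\max t_\alpha>\alpha$.

Let $\K$ be the category of pairs $(E,B)$, where $E$ is a presheaf on $\nu$ and $B$ is a set with two base points, required to coincide if $\lim E\neq\emptyset$. In the locally finitely presentable category of all pairs, these are the objects orthogonal to the morphism $(1,\{0,1\})\ra(1,\{*\})$, whose domain and codomain are $\nu^+$-presentable. So $\K$ is closed under limits and is locally $\nu^+$-presentable (\cite{AR}~1.39, 1.40). Hence it is locally $\mu$-presentable, and its monos are injective.

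The object $C=(H,\{0,1\})$ lies in $\K$, and the powers $C^{H_\alpha}$ form a $\lambda$-directed diagram of split monos. The identity of $H_\alpha$ is an element, at level $\alpha$, of the presheaf part of $C^{H_\alpha}$. The images of these elements in the colimit form a compatible family. So the base points, which are distinct in each $C^{H_\alpha}$, coincide in the colimit. Thus (2) fails.
\end{proof}

\section{Accessible categories}
We now consider targets that need not have any limits. The \textsl{weight} of a $\mu$-accessible category will mean the number of morphisms in a skeleton of its full subcategory of $\mu$-presentable objects. Fix $\mu$ and an infinite cardinal $\theta=\theta^{<\mu}$. Then $\mu\leq2^{<\mu}\leq\theta$. For $\mu=\omega$, any infinite $\theta$ is allowed.

For $\mu<\lambda$, the relation $\mu\triangleleft\lambda$ of Makkai--Par\'e~\cite{MP} means that for every $\kappa<\lambda$, the poset of subsets of $\kappa$ of size less than $\mu$ has a cofinal subset of size less than $\lambda$. There are at most $\theta$ sequences of length less than $\mu$ in any set of size less than $\mu$. It follows that the conjunction of $\theta<\lambda$ and $\mu\triangleleft\lambda$ is equivalent to
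\begin{equation}  \tag{$*$}
(\theta+\kappa)^{<\mu}<\lambda\quad\text{for all }\kappa<\lambda.
\end{equation}

\begin{prop}  \label{positive}
If $(*)$ holds, every $\mu$-accessible category $\B$ of weight at most $\theta$ is $\lambda$-mono-generated and $\lambda$-admissible.
\end{prop}

\begin{proof}
Let $\cC$ be a skeleton of the $\mu$-presentable objects. Identify $\B$ with the full subcategory of $\K=\Set^{\cC^\op}$ on the presheaves whose category of elements is $\mu$-filtered (\cite{AR}~2.24, 2.26). It is closed under $\mu$-directed colimits. Its monos are injective, since it contains the representables.

Let $E$ be a set of fewer than $\lambda$ elements of $P\in\B$, and put $\kappa=(\theta+|E|)^{<\mu}$. Then $\kappa^{<\mu}=\kappa<\lambda$. So we can build an increasing chain $P_\alpha$, $\alpha<\mu$, of subpresheaves of size at most $\kappa$ containing $E$, such that every diagram of size less than $\mu$ in the category of elements of $P_\alpha$ has a cocone in that of $P_{\alpha+1}$. Its union belongs to $\B$ and has size at most $\kappa$.

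Thus $P$ is a $\lambda$-directed union of subpresheaves that lie in $\B$ and have fewer than $\lambda$ elements. These are $\lambda$-generated both in $\K$ and in $\B$. So $\B$ is $\lambda$-mono-generated, and Thm.~\ref{products} applies with $\cM$ the class of all monos.
\end{proof}

The rest of the section shows that $(*)$ cannot be weakened. For a set $S$, let $\Phi(S)$ be the set of sequences of length less than $\mu$ in the disjoint union $\theta\sqcup S$. The functor $\Phi$ preserves injections and $\mu$-directed unions. Condition $(*)$ says exactly that $|S|<\lambda$ implies $|\Phi(S)|<\lambda$.

\begin{defn}  \label{example}
An object of the category $\cA$ is a tuple $M=(S,L,E,H,R)$, where
\begin{itemize}
\item $S$ and $H$ are sets, and $L\subseteq\Phi(S)$ is a set of \textsl{labels}
\item $E$ is a set equipped with a map $E\ra L$, all of whose fibers have two elements
\item $R\subseteq H\times E$ is a relation.
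\end{itemize}
A morphism $M\ra M'$ consists of an injection $f:S\ra S'$ with $\Phi(f)(L)\subseteq L'$, a map $E\ra E'$ over $\Phi(f)$ that is bijective on each fiber, and an injection $H\ra H'$, such that $R$ is preserved and reflected. The morphism is \textsl{closed} if $\Phi(f)^{-1}(L')=L$.

Let $\Gamma(M)$ be the quotient of $\Phi(S)\sqcup\{*\}$ that identifies all labels with $*$. This defines a functor $\Gamma:\cA\ra\Set$. The category $\B$ is obtained from $\cA$ by adding one object $Z$, with
\[ \hom(Z,Z)=\{\id\},\qquad\hom(Z,M)=\Gamma(M),\qquad\hom(M,Z)=\emptyset. \]
Let $F:\cA\inc\B$ be the full inclusion.
\end{defn}

Subsets $S_0\subseteq S$, $L_0\subseteq L\cap\Phi(S_0)$ and $H_0\subseteq H$ determine a subobject of $M$ in $\cA$, which we denote by $(S_0,L_0,H_0)$. The purpose of $Z$ is to prevent it from being a subobject in $\B$ unless it carries all the available labels.

\begin{lemma}  \label{categories}
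Let $\lambda\geq\mu$.
\begin{itemize}
\item[(i)] Every morphism of $\cA$ is mono in $\cA$. It is mono in $\B$ if and only if it is closed.
\item[(ii)] $\cA$ and $\B$ have directed colimits, and $F$ preserves them.
\item[(iii)] An object with $|S|,|H|<\lambda$ is $\lambda$-generated in $\B$.
\item[(iv)] $\cA$ and $\B$ are $\lambda$-accessible and $\lambda$-mono-accessible. As $\mu$-accessible categories, they have weight at most $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Morphisms of $\cA$ consist of injections. So a morphism is mono in $\B$ just when its image under $\Gamma$ is injective, which means that it is closed.

(ii) Directed colimits in $\cA$ are unions. A directed diagram in $\B$ is either constant at $Z$ or has a cofinal part in $\cA$. In the second case, all its cocones have their vertex in $\cA$.

(iii) Let $M'$ be a $\lambda$-directed union of objects $M'_d$ along closed morphisms. Then $L'_d=L'\cap\Phi(S'_d)$. A morphism $M\ra M'$ sends $S$ and $H$ into some $M'_d$. It then sends $L$ into $L'_d$, and so factors uniquely through $M'_d$.

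(iv) The objects with $|S|,|L|,|H|<\lambda$ are $\lambda$-presentable in $\cA$ and in $\B$. Each $M$ is the $\lambda$-directed union of such subobjects, because a label involves fewer than $\mu$ elements of $S$. The object $Z$ is $\mu$-presentable, since $\Gamma$ preserves $\mu$-directed colimits. So both categories are $\lambda$-accessible, and $\cA$ is $\lambda$-mono-accessible. Each $M$ is also the $\lambda$-directed union of its closed subobjects $(S_0,L\cap\Phi(S_0),H_0)$ with $|S_0|,|H_0|<\lambda$. By (i) and (iii), $\B$ is $\lambda$-mono-accessible.

A $\mu$-presentable object other than $Z$ is a retract of one with $|S|,|L|,|H|<\mu$, and so is of that form itself. There are at most $\theta^{<\mu}=\theta$ such objects up to isomorphism, and at most $2^{<\mu}$ morphisms between any two. Each receives at most $\theta$ morphisms from $Z$.
\end{proof}

For functions defined on a set of size $\lambda$, write $h=^*h'$ if they differ at fewer than $\lambda$ points. The next lemma is Luzin's construction~\cite{L}, carried out at an arbitrary regular cardinal. We include the proof for completeness.

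\begin{lemma}  \label{luzin}
There are sets $A_\xi\subseteq\lambda$ and constants $c_\xi\in\ZZ/2$, for $\xi<\lambda^+$, with the following properties. Each $A_\xi$ has size $\lambda$; the intersections $A_\xi\cap A_\eta$, for $\xi\neq\eta$, have size less than $\lambda$; and no $k:\lambda\ra\ZZ/2$ satisfies $k|A_\xi=^*c_\xi$ for all $\xi$.
\end{lemma}

\begin{proof}
Take the $A_\xi$, $\xi<\lambda$, to be disjoint sets of size $\lambda$. For $\xi\geq\lambda$, list the ordinals below $\xi$ without repetition as $\eta(\beta)$, $\beta<\lambda$. By regularity of $\lambda$, we can choose
\[ a_\beta\in A_{\eta(\beta)}\setminus\Big(\beta\cup\bigcup_{\beta'<\beta}A_{\eta(\beta')}\Big). \]
The $a_\beta$ are distinct. Let $A_\xi=\{a_\beta\;|\;\beta<\lambda\}$. Then $A_\xi\cap A_{\eta(\beta)}$ is contained in $\{a_{\beta'}\;|\;\beta'\leq\beta\}$, and contains the element $a_\beta\geq\beta$. So the intersections are small. Moreover, for each $\gamma<\lambda$, fewer than $\lambda$ ordinals $\eta<\xi$ satisfy $A_\xi\cap A_\eta\subseteq\gamma$.

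Let $c_\xi$ take each of its two values $\lambda^+$ times, and suppose that $k$ exists. Then there is $\gamma<\lambda$ such that both sets
\[ \Xi_\epsilon=\{\,\xi\;|\;k\text{ is constantly }\epsilon\text{ on }A_\xi\setminus\gamma\,\},\qquad\epsilon=0,1, \]
have size $\lambda^+$. Pick $\xi\in\Xi_1$ above $\lambda$ many elements $\eta$ of $\Xi_0$. All of them satisfy $A_\xi\cap A_\eta\subseteq\gamma$, a contradiction.
\end{proof}

\begin{prop}  \label{negative}
If $\lambda\geq\mu$ and $(*)$ fails, then $F:\cA\inc\B$ breaks a $\lambda$-embedding.
\end{prop}

\begin{proof}
Choose a non-empty set $S$ with $|S|<\lambda\leq|\Phi(S)|$. Choose $L\subseteq\Phi(S)$ of size $\lambda$, consisting of sequences that begin with a fixed element of $S$. Identify $L$ with $\lambda$, and put $E=\lambda\times\ZZ/2$. We define two sets $H_0$, $H_1$ of partial functions from $\lambda$ to $\ZZ/2$. Both contain all functions whose domain is an ordinal $\gamma$ with $0<\gamma<\lambda$. In addition, for each $\xi<\lambda^+$,
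\begin{itemize}
\item $H_0$ contains the functions $h:A_\xi\ra\ZZ/2$ with $h=^*0$
\item $H_1$ contains the functions $h:A_\xi\ra\ZZ/2$ with $h=^*c_\xi$.
\end{itemize}
Let $M_\epsilon=(S,L,E,H_\epsilon,R)$, where $R$ relates each $h$ to the points of its graph.

\smallskip\noindent
\textsl{Step 1: $M_0\sim_\lambda M_1$ in $\cA$.} For $\gamma<\lambda$ and $W\subseteq\lambda^+$ of size less than $\lambda$, put
\[ L(\gamma,W)=\gamma\cup\bigcup_{\xi\in W}A_\xi. \]
Let $M_\epsilon(\gamma,W)$ be the subobject formed by $S$, the labels $L(\gamma,W)$, and those $h\in H_\epsilon$ whose domain is an ordinal $\leq\gamma$ or some $A_\xi$ with $\xi\in W$. Then $M_\epsilon$ is the $\lambda$-directed union of these subobjects. Call $k:L(\gamma,W)\ra\ZZ/2$ \textsl{good} if $k|A_\xi=^*c_\xi$ for all $\xi\in W$. A good $k$ gives an isomorphism $M_0(\gamma,W)\cong M_1(\gamma,W)$, hence a span. It is the identity on $S$, and acts by
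\[ (a,\delta)\mapsto(a,\delta+k(a)),\qquad h\mapsto h+k. \]

Given $\gamma'\geq\gamma$ and $W'\supseteq W$, extend $k$ to $L(\gamma',W')$ as follows. A new point $a$ goes to $c_\xi$ for the least $\xi\in W'$ with $a\in A_\xi$, and to $0$ if there is no such $\xi$. For $\xi\in W'\setminus W$, the extension equals $c_\xi$ at every point of $A_\xi$ that lies outside $\gamma$ and outside the other $A_\eta$, $\eta\in W'$. This excludes fewer than $\lambda$ points. So the extension is good, and our spans form a $\lambda$-dense set.

\smallskip\noindent
\textsl{Step 2: a $\lambda$-embedding.} Every label of $M_\epsilon$ involves an element of $S$. Hence disjoint copies of $S$ carry disjoint sets of labels, and we can form disjoint sums of copies of the $M_\epsilon$ and of their subobjects. Let $N_0$ be the sum of $\lambda$ copies of $M_0$, and $N_1$ the sum of $N_0$ and $M_1$.

Consider the spans between $N_0$ and $N_1$ obtained as follows. Pair off fewer than $\lambda$ summands of $N_0$ with summands of $N_1$. Take the identity span for each pair $(M_0,M_0)$, and a span from Step~1 for the pair $(M_0,M_1)$ if there is one. Then form the sum. A subobject that is $\lambda$-generated in $\cA$ meets fewer than $\lambda$ summands, and $\lambda$ unpaired copies of $M_0$ always remain on both sides. Together with Step~1, this shows that these spans form a $\lambda$-dense set. Pairing summands of $N_0$ with themselves shows that the inclusion $N_0\ra N_1$ is a $\lambda$-embedding.

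\smallskip\noindent
\textsl{Step 3: $N_0\not\sim_\lambda N_1$ in $\B$.} Suppose that $\cS$ is $\lambda$-dense in $\B$. Call the subobject $(S,L,\emptyset)$ of a summand its \textsl{core}. The cores and the subobjects $(\emptyset,\emptyset,\{h\})$ are closed in $N_\epsilon$. By Lemma~\ref{categories}, they are $\lambda$-generated subobjects in $\B$.

A span in $\cS$ with center in $\cA$ determines a partial bijection $\sigma$ between the $E$-parts of $N_0$ and $N_1$, lying over a partial bijection $\tau$ of labels. Enlarging the span extends $\sigma$. Applying density to $(\emptyset,\emptyset,\{h\})$, we obtain:
\begin{itemize}
\item[$(\diamond)$] For each $h$ in $N_0$ there is $h'$ in $N_1$ such that $h\,R\,e\iff h'\,R\,\sigma(e)$ for all $e$ in the domain of $\sigma$. Conversely, for each $h'$ there is such an $h$.
\end{itemize}
Two labels belong to the same summand if and only if they lie in the domain of a common $h$. By $(\diamond)$, both $\tau$ and $\tau^{-1}$ preserve this relation.

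Choose a span in $\cS$ covering the core of $M_1$; its center is in $\cA$. The $\tau$-preimages of the labels of $M_1$ lie in one summand of $N_0$. Enlarge the span to cover the core of that summand too. Then $\tau$ restricts to a bijection between the labels of these two summands. So $\sigma$ restricts to a permutation of $\lambda\times\ZZ/2$ of the form
\[ (a,\delta)\mapsto(\tau(a),\delta+k(a)), \]
where $k:\lambda\ra\ZZ/2$. By $(\diamond)$, and since all graphs are non-empty, it takes the set of graphs of members of $H_0$ onto the set of graphs of members of $H_1$.

The domains of size less than $\lambda$ are precisely the non-zero ordinals below $\lambda$. So $\tau$, acting on subsets, induces an automorphism of this well-ordered chain, which must be the identity. Hence $\tau$ is the identity of $\lambda$. Now $\sigma$ takes the zero function on $A_\xi$ to $k|A_\xi$, which therefore belongs to $H_1$. Thus $k|A_\xi=^*c_\xi$ for all $\xi$, contradicting Lemma~\ref{luzin}.
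\end{proof}

\begin{thm}  \label{range}
Let $\mu\leq\lambda$ be regular cardinals, and $\theta=\theta^{<\mu}$ an infinite cardinal. The following are equivalent:
\begin{enumerate}
\item[(1)] $\theta<\lambda$ and $\mu\triangleleft\lambda$
\item[(2)] every $\mu$-accessible category of weight at most $\theta$ is $\lambda$-admissible
\item[(3)] every $\mu$-accessible functor between such categories preserves $\lambda$-equivalence
\item[(4)] every $\mu$-accessible functor between such categories preserves $\lambda$-embeddings.
\end{enumerate}
The equivalence remains true if \textup{(2)--(4)} are restricted to categories that are also $\lambda$-accessible and $\lambda$-mono-accessible.
\end{thm}

\begin{proof}
A $\mu$-accessible functor is $\lambda$-local, so (1) implies the other conditions by Prop.~\ref{positive}. If (1) fails, the functor of Def.~\ref{example} refutes all of them, by Lemma~\ref{categories} and Prop.~\ref{negative}.
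\end{proof}

\begin{cor}
$(i)$ For every $\lambda$, there is a finitely accessible, $\lambda$-mono-accessible category that is not $\lambda$-admissible. For $\lambda=\omega$, it can be taken of countable weight.
$(ii)$ There is an $\omega_1$-accessible functor that fails to preserve $\sim_{\kappa^+}$ for every infinite cardinal $\kappa$ of countable cofinality.
\end{cor}

Indeed, for $(i)$ take $\mu=\omega$ and $\theta=\lambda$. For $(ii)$ take $\mu=\omega_1$ and $\theta=2^{\aleph_0}$. The functor of Def.~\ref{example} does not depend on $\lambda$, and $\kappa^{\aleph_0}\geq\kappa^+$ by K\"onig's theorem. \qed

Part $(i)$ shows that products cannot be omitted from Cor.~\ref{monoacc}. It also shows that the word ``universal'' cannot be omitted from \cite{BR}~2.18. A finitely accessible category consists of the presheaves on a small category whose categories of elements are filtered, and this condition is expressed by basic sentences of $\LL_{\infty\omega}$ with finite conjunctions.

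\end{document}
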